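\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Xinf}{\mathbf{X}(\infty)}
\newcommand{\eps}{\varepsilon}

\title{Convergence rates to stationarity for reflecting Brownian motions:
a short proof by convex interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Banerjee and Budhiraja \cite{BB} on the
$L^1$-Wasserstein distance between a reflected Brownian motion (RBM) in the
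$d$-dimensional orthant and its stationary law. The RBM is compared with a convex
combination of a second copy and a normally reflected process, and the weight in
this combination is estimated by one supermartingale. No hitting times, small
sets or excursions are needed. The resulting bound has numerical constants and is
stronger than the original one, since the contraction coefficient of the
reflection matrix drops out. For the standard Atlas model it lowers the
relaxation time estimate from $O(d^6(\log d)^2)$ to $O(d^4(\log d)^2)$.

\medskip\noindent
\emph{MSC:} Primary 60J60, 60H10; secondary 60J55, 60K25.\\
\emph{Keywords:} Reflected Brownian motion, synchronous coupling, convexity,
Wasserstein distance, relaxation time, Atlas model.
\end{abstract}

\section{Introduction}

Reflected Brownian motions in the orthant describe open queueing networks in
heavy traffic \cite{HR,Reiman} and the gaps between particles in rank-based
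diffusions \cite{BFK}. Under the stability condition of Harrison and Williams
\cite{HW} such a process has a unique stationary law. This law usually has to be
approximated by running the process, so one wants to know how the time needed
depends on the dimension and on the coefficients. A bound that is explicit in all
of these quantities was proved by Banerjee and Budhiraja \cite{BB}. In this work
we prove their theorem in full by a more elementary argument.

We first recall the earlier approaches. Exponential ergodicity, with an
unspecified rate, is due to Budhiraja and Lee \cite{BL}. Blanchet and Chen
\cite{BC} obtained rates with explicit dimension dependence under uniformity
conditions on the coefficients. They drive two copies of the RBM by the same
noise and bound their distance in terms of the number of completed rounds, a
round being a period in which every face of the orthant is visited. The proof in
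\cite{BB} starts from this estimate and shows that many rounds occur. For this it
constructs a small set, bounds return times to it, estimates running maxima and
boundary hitting probabilities, and assembles these through an excursion
decomposition and a concentration inequality. The survey \cite{BBsurvey} follows
the same route, and the local convergence results of Banerjee and Brown
\cite{BBrown} also rest on counting visits to faces. We know of no other proof of
the theorem.

Here no visits are counted. The RBM uses the least pushing that keeps the driving
path in the orthant, and the paths obtained by pushing more than necessary form a
convex set. If one such path has some drift to spare, the spare drift can be used
to move it gradually onto any chosen copy of the RBM without leaving this set.
The speed of this motion is a rate of convergence. In this way a pathwise
comparison (Lemma \ref{interp}) and one use of It\^o's formula (Lemma
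\ref{decay}) replace both the contraction estimate of \cite{BC} and the analysis
of rounds in \cite{BB}.

Several ingredients are taken from earlier work. Minimality of the pushing
process is in \cite[Appendix]{Reiman}, and its convexity in the driving path is a
classical consequence (see \cite{CM}). Monotonicity in the initial state is due
to Kella and Whitt \cite{KW}; see also \cite{KR}. Minimality and monotonicity
underlie the earlier proof as well, and we include proofs of both. Domination by
a normally reflected process goes back to \cite{HW,Kella}, and the choice of its
drift proportional to the vector of standard deviations is from \cite{BB}.
Multiplying a contraction factor by a Lyapunov function is a known device
\cite{Steinsaltz,QBG}. The step that appears to be new is the interpolation with
a time dependent, adapted weight.

\section{Model, notation and assumptions}

We keep the setting of \cite{BB}. Fix $\mu\in\mathbb{R}^d$ and
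$\D,R\in\mathbb{R}^{d\times d}$, and put $\xi(t):=\D B(t)+\mu t$, where $B$ is a
standard Brownian motion in $\mathbb{R}^d$. The RBM started at
$\x\in\mathbb{R}^d_+$ is the solution of
\begin{equation}\label{RBM}
X(t;\x)=\x+\xi(t)+RL(t)\ge 0,\qquad
\int_0^\infty X_i(t;\x)\,dL_i(t)=0,\quad 1\le i\le d,
\end{equation}
with $L$ continuous, nondecreasing and $L(0)=0$. Inequalities between vectors or
matrices are entrywise.

\medskip\noindent\textbf{Assumptions:}
\begin{itemize}
\item[(A1)] $P:=I-R^T$ satisfies $P\ge0$, $P\one\le\one$ and $P^n\to0$.
\item[(A2)] $\bb:=-R^{-1}\mu>0$.
\item[(A3)] $\Sigma:=\D\D^T$ is positive definite.
\end{itemize}
Here $\one$ is the vector of ones. Note that (A1) gives
\begin{equation}\label{signs}
R^{-1}=\sum_{n\ge0}(P^T)^n\ge I,\qquad \one^TR\ge0 .
\end{equation}
We quote two results, both of which are needed just to state the theorem. Under
(A1), equation \eqref{RBM} has a unique solution for every $\x$ and every
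continuous path $\xi$ with $\xi(0)=0$ \cite{HR}. Under (A1)--(A3), the resulting
Markov process has a unique stationary law \cite{HW}.

\medskip\noindent\textbf{Notation:}
All processes below are driven by the same $B$. The vector $\Xinf$ has the
stationary law and is independent of $B$. We write $\sigma$ for the vector with
entries $\sigma_i:=\sqrt{\Sigma_{ii}}$, and
$\|\x\|_\infty^*:=\max_i x_i/\sigma_i$. Positive and negative parts are denoted
by $u^+$ and $u^-$.

\section{Main Result}\label{main}

Let $W_1$ be the Wasserstein distance with cost $\|\cdot\|_1$ and let
$\mathcal{L}(\cdot)$ denote the law. Since $X(t;\Xinf)$ has the stationary law,
\begin{equation}\label{coupling}
W_1\big(\mathcal{L}(X(t;\x)),\mathcal{L}(\Xinf)\big)
\le \E\|X(t;\x)-X(t;\Xinf)\|_1 .
\end{equation}
The relaxation time $t_{rel}(\x)$ is the infimum of the $t\ge0$ at which the left
side is at most $1/2$. With $\Theta:=(\mu,\Sigma,R)$, set
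\[
a=a(\Theta):=\max_{1\le i\le d}\frac{(R^{-1}\sigma)_i}{b_i},\qquad
T:=16a^2\log(8d).
\]

\begin{theorem}\label{new}
Assume (A1)--(A3). For all $\x\in\mathbb{R}^d_+$ and $t\ge0$,
\begin{equation}\label{newbound}
\E\|X(t;\x)-X(t;\Xinf)\|_1
\le \|\x\|_1\,1_{\{t<4a\|\x\|_\infty^*\}}+4a\|\sigma\|_1\,e^{-t/(2T)} .
\end{equation}
Consequently,
$t_{rel}(\x)\le\max\big\{4a\|\x\|_\infty^*,\ 2T\log(8a\|\sigma\|_1)\big\}$.
\end{theorem}

This contains the main theorem of \cite{BB}, which is expressed through the
quantities
\begin{gather*}
n(R):=\inf\{n\ge1:\|P^n\one\|_\infty\le1/2\},\qquad
b(\Theta):=\max_{1\le i\le d}\frac{(R^{-1}\sigma)_i}{\sigma_i},\\
R_1:=n(R)\big(1+a^2\log(2d)\big),\qquad R_2:=a^2b(\Theta),\qquad
C_1:=2\|\x\|_1+a\sum_{i,j}(R^{-1})_{ij}\sigma_j,\\
C_2:=2\|\x\|_1\exp\Big(\frac{3\|\x\|_\infty^*}{D_2\,a\,b(\Theta)}\Big)
+a\Big[2d(1+d)\Big(\sum_{i,j}(R^{-1})_{ij}^2\Big)
\Big(\sum_j\sigma_j^2\Big)\Big]^{1/2}.
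\end{gather*}

\begin{theorem}[Banerjee and Budhiraja {\cite[Theorem 1]{BB}}]\label{old}
There are universal constants $t_0,D_1,D_2\in(0,\infty)$ with the following
property. For all $d$, all $\Theta$ satisfying (A1)--(A3), all
$\x\in\mathbb{R}^d_+$ and all $t\ge t_0(1+a^2\log(2d))$, both sides of
\eqref{coupling} are at most
\begin{equation}\label{oldbound}
C_1\big(2e^{-D_1t/R_1}+e^{-t/(16D_2R_2)}\big)+C_2\,e^{-t/(8D_2R_2)} .
\end{equation}
Moreover,
\begin{equation}\label{oldrel}
t_{rel}(\x)\le\max\Big\{\frac{R_1}{D_1}\log(8C_1)+16D_2R_2\log[4(C_1+C_2)],\
t_0\big(1+a^2\log(2d)\big)\Big\}.
\end{equation}
\end{theorem}

\begin{rem}
We obtain Theorem \ref{old} with $t_0=192$, $D_1=1/192$ and any $D_2>0$. Theorem
\ref{new} shows in addition that the factors $n(R)$ and $b(\Theta)$ in the time
scales $R_1$ and $R_2$ are not needed.
\end{rem}

We next record the two classical pathwise facts mentioned in the introduction.
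Call a continuous path $\widetilde X:[0,\infty)\to\mathbb{R}^d_+$ a
\emph{supersolution} if $R^{-1}(\widetilde X-\xi)$ is nondecreasing. Such a path
is pushed in the same directions as the RBM, but it may also be pushed away from
the boundary.

\begin{lemma}[see \cite{Reiman,KW}]\label{classical}
Let $\x\in\mathbb{R}^d_+$ and $t\ge0$.
\begin{itemize}
\item[(a)] If $\widetilde X$ is a supersolution with $\widetilde X(0)\ge\x$, then
$\|X(t;\x)\|_1\le\|\widetilde X(t)\|_1$.
\item[(b)] $X(t;\0)\le X(t;\x)$, and
$\|X(t;\x)-X(t;\0)\|_1=\|X(t;\x)\|_1-\|X(t;\0)\|_1\le\|\x\|_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $X=X(\cdot;\x)$ and $\widetilde X=\x+\xi+RK$, where $K$ is
nondecreasing and $K(0)\ge0$. Let $m_i:=\max_{[0,t]}(L_i-K_i)^+$. If $m_i>0$, let
$r>0$ be the first time at which $L_i-K_i=m_i$. Then $L_i(r')<L_i(r)$ for all
$r'<r$, which forces $X_i(r)=0$. Hence
\[
0\le \widetilde X_i(r)-X_i(r)=\big(R(K-L)(r)\big)_i\le-m_i+(P^Tm)_i .
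\]
Thus $m\le P^Tm$, and iterating gives $m\le(P^T)^nm\to0$. So $L(t)\le K(t)$, and
by \eqref{signs}, $\|\widetilde X(t)\|_1-\|X(t)\|_1=\one^TR(K-L)(t)\ge0$.

(b) Let $L^{\0},L^{\x}$ be the two pushing processes and
$\Delta:=X(\cdot;\0)-X(\cdot;\x)$. Write $d(L^{\0}-L^{\x})=\ell\,d\nu$ with
$d\nu:=\sum_i(dL^{\0}_i+dL^{\x}_i)$, so that $d\Delta=R\ell\,d\nu$. By
\eqref{RBM}, $dL^{\0}_i$ vanishes on $\{\Delta_i>0\}$ and $dL^{\x}_i$ vanishes on
$\{\Delta_i<0\}$, so $\Delta_i\ell_i\le0$ $\nu$-a.e. Let $\chi_i$ be the
indicator of $\{\Delta_i>0\}\cup\{\ell_i<0\}$. Then, $\nu$-a.e.,
$\chi_i\ell_i=-\ell_i^-$ and
$1_{\{\Delta_i>0\}}\le\chi_i\le1_{\{\Delta_i\ge0\}}$. A continuous function $f$
of finite variation obeys the chain rule
$df^+=1_{\{f>0\}}df=1_{\{f\ge0\}}df$. Therefore
\[
d\sum_i\Delta_i^+=\chi^T(\ell-P^T\ell)\,d\nu
\le\big(-\one^T\ell^-+\one^TP^T\ell^-\big)d\nu=-\one^TR\,\ell^-d\nu\le0 .
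\]
As $\Delta(0)\le0$, we get $\Delta(t)\le0$, which also gives the stated equality.
The last inequality is (a) with $\widetilde X=\x+X(\cdot;\0)$.
\end{proof}

\section{Outline of Approach}

By Lemma \ref{classical}(b) it is enough to compare the total masses
$\|X(t;\x)\|_1$ and $\|X(t;\0)\|_1$. We do this in three steps.
\begin{itemize}
\item[(i)] Section \ref{bounding} introduces a normally reflected process $Y$
that is a supersolution with drift to spare. For any copy $X'$ of the RBM,
$(1-\eps)X'+\eps Y$ is again a supersolution, even when the weight $\eps$
decreases in time, provided that its rate of decrease is inversely proportional
to the size of $Y$.
\item[(ii)] Section \ref{weight} shows that $\eps$ decays exponentially on the
time scale $T$. This is a computation with one-dimensional reflected Brownian
motions, in which neither $R$ nor the correlations of the noise enter.
\item[(iii)] Section \ref{final} applies the comparison twice. Taking
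$X'=X(\cdot;\0)$ handles the starting point $\x$. Taking a copy launched from the
origin at a late time handles the stationary start, with no need for a priori
moment bounds.
\end{itemize}
We first illustrate Theorem \ref{new} on the two families of examples treated in
\cite{BB}.

\section{Examples}

\subsection{Blanchet-Chen RBM}

Suppose, as in \cite{BC}, that
$\|\one^TP^n\|_\infty\le\kappa(1-\beta)^n$ for all $n\ge0$, that
$\bb\ge\delta\one$, and that $\bar\sigma^{-1}\le\sigma_i\le\bar\sigma$, where
$\kappa,\delta,\bar\sigma>0$ and $\beta\in(0,1)$ do not depend on $d$. Summing
over $n$ gives $R^{-1}\one\le(\kappa/\beta)\one$, so
$a\le a_0:=\kappa\bar\sigma/(\beta\delta)$. By Theorem \ref{new},
\[
t_{rel}(\x)\le\max\big\{4a_0\bar\sigma\|\x\|_\infty,\
32a_0^2\log(8d)\log(8a_0\bar\sigma d)\big\}.
\]
For bounded $\|\x\|_\infty$ this recovers the order $(\log d)^2$ found in
\cite{BB}.

\subsection{Gap process of rank-based diffusions}

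Consider $d+1$ particles on the line, where the one of rank $j$ has drift
$\delta_j$ and diffusion coefficient $\rho_j\in(0,\rho]$. The gaps are described
by the RBM with $\mu_i=\delta_{i+1}-\delta_i$,
$\sigma_i^2=\rho_i^2+\rho_{i+1}^2$ and $P_{ij}=\frac12 1_{\{|i-j|=1\}}$; see
\cite[Section 5.2]{BB}. Let $\bar\delta$ be the average of the $\delta_j$ and
$g_k:=\sum_{j\le k}(\delta_j-\bar\delta)$. Taking second differences shows that
$b_k=2g_k$ and $(R^{-1}\one)_k=k(d+1-k)$. Assume that $g_k>0$ for $1\le k\le d$,
and put $a^*:=\max_k k(d+1-k)/g_k$. Then $a\le\rho a^*/\sqrt2$ and
$\|\sigma\|_1\le\sqrt2\rho d$, so
\[
t_{rel}(\x)\le\max\big\{3\rho a^*\|\x\|_\infty^*,\
16(\rho a^*)^2\log(8d)\log(8\rho^2a^*d)\big\}.
\]

\begin{rem}
In the standard Atlas model $\delta_1=1$, the other drifts vanish and
$\rho_j=1$, so $a^*=d(d+1)$. For bounded $\|\x\|_\infty$ we obtain
$t_{rel}(\x)=O(d^4(\log d)^2)$, compared with $O(d^6(\log d)^2)$ in \cite{BB}. We
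do not claim that this order is optimal.
\end{rem}

\section{Bounding processes and interpolation}\label{bounding}

Put $v:=\sigma/(2a)$ and $\lambda:=1/(4a^2)$. Let
\[
Y(t)=\D B(t)-vt+L^Y(t)
\]
be the process obtained by reflecting each coordinate of $\D B(t)-vt$ at zero.
The definition of $a$ gives $2R^{-1}v\le\bb$. Since $\mu=-R\bb$, we can write
\begin{equation}\label{spare}
Y(t)=\xi(t)+vt+RJ(t),\qquad J(t):=(\bb-2R^{-1}v)t+R^{-1}L^Y(t),
\end{equation}
and $J$ is nondecreasing. The term $vt$ in \eqref{spare} is the spare drift.
Define
\[
Z_i:=\frac{Y_i}{2a\sigma_i}=\frac{\lambda Y_i}{v_i},\qquad
V:=16d^2+2\sum_{i=1}^d\cosh Z_i,\qquad
\gamma:=\frac{\lambda}{\log V},
\]
and, for $t\ge s\ge0$, the weight
\[
\eps_s(t):=\exp\Big(-\int_s^t\gamma(r)\,dr\Big).
\]
Because $Z_i\le\log V$, at all times
\begin{equation}\label{rate}
\gamma Y\le v .
\end{equation}

\begin{lemma}\label{interp}
Let $s\ge0$, and let $X'$ be a copy of the RBM on $[s,\infty)$, driven by the
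increments of $\xi$ and started from any point of $\mathbb{R}^d_+$. Then,
pathwise, for all $\0\le\x\le sv$ and $t\ge s$,
\[
\|X(t;\x)\|_1\le\|X'(t)\|_1+\eps_s(t)\|Y(t)\|_1 .
\]
\end{lemma}

\begin{proof}
Write $\eps=\eps_s$ and $dX'=d\xi+R\,dL'$. The path
\[
\widetilde X(t):=
\begin{cases}
Y(t)+(s-t)v, & t\le s,\\
(1-\eps(t))X'(t)+\eps(t)Y(t), & t\ge s,
\end{cases}
\]
is continuous and nonnegative, and $\widetilde X(0)=sv\ge\x$. On $[0,s]$ we have
$\widetilde X-\xi=sv+RJ$. On $[s,\infty)$ we have
$\widetilde X-\xi=(1-\eps)(X'-\xi)+\eps(Y-\xi)$, in which every factor has finite
variation. The product rule, \eqref{spare} and $d\eps=-\gamma\eps\,dt$ give
\[
R^{-1}d(\widetilde X-\xi)
=(1-\eps)\,dL'+\eps\,dJ+\eps R^{-1}\big(v-\gamma Y+\gamma X'\big)\,dt ,
\]
which is nonnegative by \eqref{signs} and \eqref{rate}. So $\widetilde X$ is a
supersolution, and the claim follows from Lemma \ref{classical}(a).
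\end{proof}

\section{Decay of the interpolation weight}\label{weight}

\begin{lemma}\label{decay}
For all $t\ge s\ge0$,
\[
\E\big[\eps_s(t)\|Y(t)\|_1\big]\le2a\|\sigma\|_1\,e^{-(t-s)/T}.
\]
\end{lemma}

\begin{proof}
Each $Z_i$ is the reflection at zero of a Brownian motion with drift $-\lambda$
and variance $\lambda$, started at zero. By time reversal, $Z_i(t)$ is
distributed as the maximum of that Brownian motion over $[0,t]$. Its maximum over
$[0,\infty)$ is exponential with rate $2$. Hence, for every $t$,
\begin{equation}\label{moments}
\E Z_i(t)^2\le\tfrac12,\qquad \E V(t)\le16d^2+3d\le32d^2 .
\end{equation}
Apply It\^o's formula to $V$. The reflection terms vanish because $\sinh0=0$, and
the drift is
\[
\lambda\sum_i(\cosh Z_i-2\sinh Z_i)=\lambda\sum_i(2e^{-Z_i}-\cosh Z_i)
\le\lambda\big(2d+8d^2-V/2\big).
\]
So the drift of $\eps_s^2V$ is at most $\lambda\,h(V)\,\eps_s^2V$, where
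\[
h(u):=\frac{2d+8d^2}{u}-\frac12-\frac{2}{\log u}\le
\begin{cases}
\dfrac1{8d}-\dfrac1{\log(8d)}, & 16d^2\le u\le64d^2,\\[2ex]
-\dfrac14, & u\ge64d^2 .
\end{cases}
\]
Since $4\le2\log(8d)\le8d$, in both cases
$\lambda h(u)\le-\lambda/(2\log(8d))=-2/T$. Thus
$e^{2(t-s)/T}\eps_s(t)^2V(t)$, $t\ge s$, is a nonnegative local supermartingale
with integrable initial value, and hence a supermartingale. Using $V\ge16d^2$ and
\eqref{moments},
\[
\E\,\eps_s(t)^2\le\frac{\E V(s)}{16d^2}\,e^{-2(t-s)/T}\le2e^{-2(t-s)/T}.
\]
By the Cauchy--Schwarz inequality and \eqref{moments},
$\E[\eps_s(t)Z_i(t)]\le e^{-(t-s)/T}$. Multiply by $2a\sigma_i$ and sum over $i$.
\end{proof}

\section{Main result: passing to stationarity}\label{final}

\begin{proof}[Proof of Theorem \ref{new}]
Fix $t\ge0$. We compare each of the two processes with $X(t;\0)$.

First take $s=2a\|\x\|_\infty^*$, so that $\x\le sv$. If $t\ge2s$, combine Lemma
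\ref{classical}(b), Lemma \ref{interp} with $X'=X(\cdot;\0)$, and Lemma
\ref{decay}, noting that $t-s\ge t/2$. If $t<2s$, use Lemma \ref{classical}(b)
alone. In either case
\begin{equation}\label{first}
\E\|X(t;\x)-X(t;\0)\|_1
\le\|\x\|_1\,1_{\{t<4a\|\x\|_\infty^*\}}+2a\|\sigma\|_1e^{-t/(2T)} .
\end{equation}

Next let $s\ge0$ be arbitrary and let $X'$ start from $\0$ at time $s$. Then
$X'(s+t)$ has the law of $X(t;\0)$, while $X(s+t;\Xinf)$ has the law of $\Xinf$.
Apply Lemma \ref{interp} at time $s+t$ on the event $\{\Xinf\le sv\}$, and then
Lemma \ref{decay}. For every $N>0$ this gives
\[
\E\big[N\wedge\|\Xinf\|_1\big]
\le N\,\mathbb{P}\big(\Xinf\not\le sv\big)+\E\|X(t;\0)\|_1
+2a\|\sigma\|_1e^{-t/T}.
\]
Here $\E\|X(t;\0)\|_1\le\E\|Y(t)\|_1<\infty$, because $Y$ is a supersolution.
Since $v>0$, the probability tends to zero as $s\to\infty$. Let $s\to\infty$ and
then $N\to\infty$. By Lemma \ref{classical}(b) and stationarity,
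\begin{equation}\label{second}
\E\|X(t;\Xinf)-X(t;\0)\|_1=\E\|\Xinf\|_1-\E\|X(t;\0)\|_1
\le2a\|\sigma\|_1e^{-t/T}.
\end{equation}
Adding \eqref{first} and \eqref{second} proves \eqref{newbound}. The bound on
$t_{rel}(\x)$ then follows from \eqref{coupling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{old}]
Take $t_0=192$, $D_1=1/192$ and any $D_2>0$, and write $\theta:=1+a^2\log(2d)$.
We have $\theta\le R_1$, and $2T\le96\theta$ because $8d\le(2d)^3$. Also
$\|\x\|_1+a\|\sigma\|_1\le C_1$ because $R^{-1}\ge I$. For $t\ge192\theta$, the
second term of \eqref{newbound} is therefore at most
\[
4C_1e^{-t/(96\theta)}\le4e^{-1}C_1e^{-t/(192\theta)}\le2C_1e^{-D_1t/R_1}.
\]
The first term is present only when $t<4a\|\x\|_\infty^*$, and then
\[
C_2\,e^{-t/(8D_2R_2)}
\ge2\|\x\|_1\exp\Big(\frac{24a\|\x\|_\infty^*-t}{8D_2R_2}\Big)\ge\|\x\|_1 .
\]
This proves the bound \eqref{oldbound}.

It remains to check \eqref{oldrel}. If $C_1\le1/2$, then at $t=t_0\theta$ the
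right side of \eqref{newbound} is at most
$\|\x\|_1+4e^{-2}a\|\sigma\|_1\le C_1\le1/2$, so $t_{rel}(\x)\le t_0\theta$. If
$C_1>1/2$, both logarithms in \eqref{oldrel} are positive. For $t$ equal to the
right side of \eqref{oldrel} we then have $2C_1e^{-D_1t/R_1}\le1/4$ and
$(C_1+C_2)e^{-t/(16D_2R_2)}\le1/4$, so \eqref{oldbound} is at most $1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBrown}
S.~Banerjee and B.~Brown.
Dimension-free local convergence and perturbations for reflected Brownian
motions. arXiv:2009.12937.

\bibitem{BB}
S.~Banerjee and A.~Budhiraja.
Parameter and dimension dependence of convergence rates to stationarity for
reflecting Brownian motions.
\emph{Ann. Appl. Probab.} 30, 2020. arXiv:1902.04501.

\bibitem{BBsurvey}
S.~Banerjee and A.~Budhiraja.
Long time behavior of finite and infinite dimensional reflected Brownian motions.
arXiv:2208.02855.

\bibitem{BFK}
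A.~D. Banner, R.~Fernholz and I.~Karatzas.
Atlas models of equity markets.
\emph{Ann. Appl. Probab.} 15:2296--2330, 2005.

\bibitem{BC}
J.~Blanchet and X.~Chen.
Rates of convergence to stationarity for reflected Brownian motion.
\emph{Math. Oper. Res.} 45, 2020. arXiv:1601.04111.

\bibitem{BL}
A.~Budhiraja and C.~Lee.
Long time asymptotics for constrained diffusions in polyhedral domains.
\emph{Stochastic Process. Appl.} 117:1014--1036, 2007.

\bibitem{CM}
H.~Chen and A.~Mandelbaum.
Leontief systems, RBV's and RBM's.
In \emph{Applied Stochastic Analysis}. Gordon and Breach, 1991.

\bibitem{HR}
J.~M. Harrison and M.~I. Reiman.
Reflected Brownian motion on an orthant.
\emph{Ann. Probab.} 9:302--308, 1981.

\bibitem{HW}
J.~M. Harrison and R.~J. Williams.
Brownian models of open queueing networks with homogeneous customer populations.
\emph{Stochastics} 22:77--115, 1987.

\bibitem{Kella}
O.~Kella.
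Stability and nonproduct form of stochastic fluid networks with L\'evy inputs.
\emph{Ann. Appl. Probab.} 6:186--199, 1996.

\bibitem{KR}
O.~Kella and S.~Ramasubramanian.
Asymptotic irrelevance of initial conditions for Skorohod reflection mapping on
the nonnegative orthant.
\emph{Math. Oper. Res.} 37:301--312, 2012.

\bibitem{KW}
O.~Kella and W.~Whitt.
Stability and structural properties of stochastic storage networks.
\emph{J. Appl. Probab.} 33:1169--1180, 1996.

\bibitem{QBG}
Y.~Qu, J.~Blanchet and P.~Glynn.
Computable bounds on convergence of Markov chains in Wasserstein distance via
contractive drift. arXiv:2308.10341.

\bibitem{Reiman}
M.~I. Reiman.
Open queueing networks in heavy traffic.
\emph{Math. Oper. Res.} 9:441--458, 1984.

\bibitem{Steinsaltz}
D.~Steinsaltz.
Locally contractive iterated function systems.
\emph{Ann. Probab.} 27:1952--1979, 1999.

\end{thebibliography}

\end{document}
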